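\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

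\begin{document}

\title{Sharp estimates for the Green's function of the discrete bilaplacian in cubes and convex sets of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Green's function of the discrete bilaplacian and all its discrete derivatives on an arbitrary convex subset of $\Z^n$, $n\ge2$, with constants that do not depend on the set. In cubes we find the exact rate of decay at the faces of every codimension, in particular at edges and corners. In dimension three we also obtain sharp estimates on arbitrary finite sets. The main tool is a principle that carries decay estimates between continuous and discrete biharmonic functions, in both directions and with no loss in the rate.
\end{abstract}

\section{Introduction}
Let $n\ge2$ and let $V\subset\Z^n$ be finite. The membrane model on $V$ is the Gaussian measure
\[
P_V(\mathrm{d}\psi)=\frac1{Z_V}\exp\Big(-\frac12\sum_{x\in\Z^n}|\Delta_1\psi_x|^2\Big)\prod_{x\in V}\ud\psi_x\prod_{x\notin V}\delta_0(\mathrm{d}\psi_x)\,,
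\]
where $\Delta_1$ is the discrete Laplacian. Its covariance $G_V$ is the Green's function of $\Delta_1^2$ with zero data outside $V$. For the cube $V_N=[-N,N]^n\cap\Z^n$ we write $G_N$. There is no maximum principle for $\Delta_1^2$, which makes $G_V$ hard to control near the boundary.

For $n\ge4$, estimates in the bulk of $V_N$ are due to Kurt \cite{Kurt2007,Kurt2009} and Cipriani \cite{Cip}. For $n=2,3$, Müller and Schweiger \cite{MS} estimated $G_N$ and its derivatives of order at most two on the whole cube; see \cite{BDKS,CDH} for applications. Their bounds are optimal in the interior and at flat boundary points, but they do not capture the faster decay at edges and corners. They point out that at a corner of the square their compactness method gives every exponent below the continuous one. For $n=4$, Schweiger \cite{Sch} determined $G_N$ on the whole cube up to a bounded additive error, which gives no decay at the boundary. Related pointwise estimates for finite element methods are in \cite{LLLX}.

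We treat all dimensions and all convex sets, and we find the exact rates at edges and corners. Distances to sets are measured in the maximum norm. Let $d(x)=\dist(x,\Z^n\setminus V)$, and for $x,y\in\Z^n$ put
\begin{equation}\label{e:rR}
r=|x-y|_\infty+1\,,\qquad R=2r+d(x)+d(y)\,,
\end{equation}
\[
I_j(x,y)=\begin{cases}R^{4-n-j}&\text{if }n+j<4\,,\\ \log(R/r)&\text{if $n+j=4$ and $n$ is even}\,,\\ r^{4-n-j}&\text{otherwise}\,.\end{cases}
\]
Our first result is

\begin{theorem}\label{t:convex}
Let $n\ge2$ and $a,b\ge0$ be integers. There are $c,C>0$, depending only on $n,a,b$, such that the following holds whenever $V$ is the intersection of $\Z^n$ with a bounded convex set.
\begin{itemize}
\item[i)] For all $x,y\in\Z^n$
\begin{equation}\label{e:convex}
|\nabla_x^a\nabla_y^bG_V(x,y)|\le C\Big(\frac{d(x)+1}R\Big)^{2-a}\Big(\frac{d(y)+1}R\Big)^{2-b}I_{a+b}(x,y)\,.
\end{equation}
\item[ii)] If $y\in V$ and $|x-y|_\infty\le c\,d(y)$, then $G_V(x,y)\ge c\,I_0(x,y)$.
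\end{itemize}
\end{theorem}
The case $V=V_N$, $n\le3$, $a+b\le2$ contains \cite[Theorem 1.1]{MS}.

In the cube there is one rate for each codimension $k$. Put $\lambda_1=2$ and $m_1=0$. For $k\ge2$ consider clamped biharmonic functions of locally finite energy in the orthant $(0,\infty)^k$ of the form $|\xi|^\lambda\sum_{j\le m}\phi_j(\xi/|\xi|)\log^j|\xi|$ with $\phi_m\ne0$. Let $\lambda_k$ be the least possible value of $\re\lambda$, and $m_k$ the largest $m$ that occurs for it. Section~\ref{s:exponents} gives the precise definition and shows that
\[
k+1<\lambda_k<\infty\quad(k\ge2)\,,\qquad\lambda_2=3.7395\ldots\,,\qquad m_2=0\,.
\]
Let $d_1(x)\le\dots\le d_n(x)$ be the numbers $(N+1-|x_i|)_+$ in increasing order, so that $d_1=d$. For $0<s\le1\le t$ define
\[
\omega_k(s)=s^{\lambda_k}(1+|\log s|)^{m_k}\,,\qquad\tau_k(x,t)=\frac{d_k(x)+1}{d_k(x)+t}\,,\qquad\tau_{n+1}=1\,,
\]
\[
W(x,t)=\prod_{k=1}^n\omega_k\Big(\frac{\tau_k(x,t)}{\tau_{k+1}(x,t)}\Big)\,,\qquad M_V(x,t)=\max_{t\le|x-y|_\infty\le2t}|G_V(x,y)|\,.
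\]
We write $A\asymp B$ if $cB\le A\le CB$.

\begin{theorem}\label{t:cube}
Let $n\ge2$ and $V=V_N$. The following holds with constants that depend only on $n,a,b$.
\begin{itemize}
\item[i)] For all $x,y\in\Z^n$
\begin{equation}\label{e:cube}
|\nabla_x^a\nabla_y^bG_N(x,y)|\le C\,\frac{W(x,r)}{\tau_1(x,r)^a}\,\frac{W(y,r)}{\tau_1(y,r)^b}\,I_{a+b}(x,y)\,.
\end{equation}
\item[ii)] Let $1\le k\le n$ and let $z\in[-N-1,N+1]^n\cap\Z^n$ satisfy $d_k(z)=0$. Let $s,t$ be integers with $C\le s\le t\le cN$, and with $t\le c\,d_{k+1}(z)$ if $k<n$. Then
\[
\max_{|x-z|_\infty\le s}M_V(x,t)\asymp t^{4-n}\omega_k(s/t)\,.
\]
\item[iii)] If $n=2$, then $M_V(x,t)\asymp t^2W(x,t)$ for every $x\in V$ and every integer $t$ with $C\le d(x)\le t\le cN$.
\end{itemize}
\end{theorem}
In the square $d_2$ is the distance to the nearest corner, and \eqref{e:cube} gives
\[
|G_N(x,y)|\le C\,\frac{d(x)^2d(y)^2}{R^2}\Big(\frac{d_2(x)}{d_2(x)+r}\cdot\frac{d_2(y)}{d_2(y)+r}\Big)^{\lambda_2-2}
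\]
with the endpoint exponent. For $n\ge3$ one has the explicit bound $W\le C\tau_1^2\tau_2^{\lambda_2-2}\tau_3^{4-\lambda_2}\tau_4\cdots\tau_n$.

By ii), none of the rates $\omega_k$ can be improved, even by a logarithm. By iii), the whole weight is attained in the square. We do not prove more than this about optimality. In particular, for $n\ge3$ we do not show that $W$ is attained when several of its factors are small at once, and we do not compute $\lambda_k$ or $m_k$ for $k\ge3$. The lower bounds involve a maximum over $y$, which is natural because the leading corner solutions oscillate.

In dimension three a weaker form of \eqref{e:convex} needs no hypothesis on $V$.

\begin{theorem}\label{t:arbitrary}
If $n=3$, then Theorem~\ref{t:convex} holds for every finite $V\subset\Z^3$, with the exponents $2-a$ and $2-b$ replaced by $1-a$ and $1-b$. In particular, for an absolute constant $C$,
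\[
|G_V(x,y)|\le C\frac{d(x)d(y)}R\,,\quad|\nabla_xG_V(x,y)|\le C\frac{d(y)}R\,,\quad|\nabla_x\nabla_yG_V(x,y)|\le\frac Cr\,.
\]
\end{theorem}
Thus these covariance bounds survive when the membrane is pinned on an arbitrary set. The first one is attained in a punctured cube (Remark~\ref{r:puncture}). The continuous analogue is due to Mayboroda and Maz'ya \cite{MM09}.

\bigskip

As in \cite{MS}, the proofs rest on decay estimates for discrete biharmonic functions, and we take from there the use of B-splines and of a discrete Caccioppoli inequality. The compactness argument of \cite{MS} needs room in the exponent, and we have none. We instead approximate a discrete solution by a continuous one at every scale, with an algebraic error. This scheme, including the use of a Meyers estimate in the boundary layer, comes from quantitative homogenization \cite{AS,AKM}; see \cite{JRS} for second order equations at corners. We apply the continuous estimate once to each difference of consecutive approximations and sum, so that its constant is never iterated. The argument is symmetric in the two problems, and the reverse direction gives the lower bounds.

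For convex domains the continuous input is a theorem of Mayboroda and Maz'ya \cite{MM08}. For cubes we derive it by Kondrat'ev's method \cite{Kon}. For Theorem~\ref{t:arbitrary} the approximation is not available, and we discretise a weighted inequality from \cite{MM09} instead.

Sections~\ref{s:prelim} and~\ref{s:equation} contain notation and energy estimates, and Section~\ref{s:approx} the approximation result. Sections~\ref{s:cont} and~\ref{s:disc} prove the continuous and the discrete decay estimates. The three theorems are proved in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
Let $Q_t(x)=x+(-t,t)^n$ and let $B_t(x)$ be the open Euclidean ball. We omit the centre if it is $0$. For $u\colon\Z^n\to\R$ let $D_iu=u(\cdot+e_i)-u$, and let $\nabla_1^ju$ be the array of all $D_{i_1}\cdots D_{i_j}u$. The derivatives of $G_V$ above are meant in this sense. In statements that cover both lattice functions and Sobolev functions, $\nabla$ and $\Delta$ stand for the appropriate operators.

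A lattice function is identified with the function on $\R^n$ that equals $u(z)$ on the cell $z+[-\frac12,\frac12)^n$. Equations for it are only imposed at lattice points. We write $(\cdot,\cdot)$ for the $L^2$ scalar product and
\[
\|u\|_{x,t}=\Big(\fint_{Q_t(x)}|u|^2\Big)^{1/2}.
\]
A cut-off at scale $t$ is a smooth function $\eta$ with values in $[0,1]$ and $|\nabla^j\eta|\le C_jt^{-j}$. By $t_0$ we denote a sufficiently large constant. Until Section~\ref{s:proofs} the letter $r$ denotes an arbitrary radius.

\subsection{Function spaces and inequalities}
Functions in $H^2_0(\Omega)$ are extended by zero. The following inequalities are standard. Their lattice versions follow by applying the first order Poincaré and Sobolev inequalities to the multilinear interpolations of $u$ and $D_iu$.

Let $q=\frac{2n}{n+2}$. For $t\ge t_0$ there is an affine function $\ell$ such that
\begin{equation}\label{e:SP}
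\|u-\ell\|_{x,t}\le Ct^2\Big(\fint_{Q_{2t}(x)}|\nabla^2u|^q\Big)^{1/q}.
\end{equation}
If $u$ vanishes on a cube $Q_{\kappa t}(z)\subset Q_t(x)$, one can take $\ell=0$, with $C$ and $t_0$ depending on $\kappa$. If $u$ is supported in $Q_t(x)$ and $t\ge1$, then
\begin{equation}\label{e:P0}
\|u\|_{L^2}\le Ct^2\|\nabla^2u\|_{L^2}\,.
\end{equation}
If $n=3$ and $u$ has finite support, then
\begin{equation}\label{e:morrey}
|u(x)-u(y)|\le C|x-y|^{1/2}\|\nabla_1^2u\|_{L^2}\qquad(x,y\in\Z^3)\,.
\end{equation}

\section{The discrete bilaplacian equation}\label{s:equation}
\subsection{Definitions and basic properties}
Let $\Phi_V$ be the space of lattice functions that vanish outside $V$. For $\varphi$ of finite support we have $(\Delta_1^2u,\varphi)=(\nabla_1^2u,\nabla_1^2\varphi)$. The symmetric kernel $G_V$ is determined by $G_V(\cdot,y)\in\Phi_V$ and
\begin{equation}\label{e:weak}
(\nabla_1^2G_V(\cdot,y),\nabla_1^2\varphi)=\varphi(y)\qquad\text{for all }\varphi\in\Phi_V\,.
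\end{equation}

\begin{definition}
Fix $V\subset\Z^n$ and an open set $\Omega\subset\R^n$, and let $U\subset\R^n$ be open. A \emph{discrete solution in $U$} is a lattice function $u$ with $u=0$ on $U\setminus V$ and $\Delta_1^2u=0$ on $U\cap V$. A \emph{continuous solution in $U$} is a function $u$, square integrable on bounded subsets of $U$, such that $\eta u\in H^2_0(\Omega)$ for all $\eta\in C_c^\infty(U)$ and $\Delta^2u=0$ in $U\cap\Omega$.
\end{definition}
We refer to these as the two \emph{kinds} of solutions. Complex solutions are handled by taking real and imaginary parts.

\subsection{Caccioppoli inequalities}
In this subsection $V$ and $\Omega$ are arbitrary. Lower bounds on $t$ are only needed in the discrete case.

\begin{lemma}\label{l:cacc}
If $u$ is a solution of either kind in $Q_{2t}(x)$ and $t\ge20$, then
\[
t\|\nabla u\|_{x,t}+t^2\|\nabla^2u\|_{x,t}\le C\|u\|_{x,2t}\,.
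\]
\end{lemma}
\begin{proof}
We treat the discrete case; the continuous one is the same. All cubes are centred at $x$. Let $U=\|u\|^2_{L^2(Q_{2t})}$ and $E(s)=\sum_{z\in Q_s}|\nabla_1^2u(z)|^2$. We claim that for $\frac54t\le s<s+h\le\frac32t$
\begin{equation}\label{e:cacc}
E(s)\le\tfrac1{32}E(s+h)+Ch^{-4}U\,.
\end{equation}
For $h\le40$ this holds because $E(s)\le CU$. Otherwise take cut-offs $\eta,\zeta$ at scale $h$, where $\eta$ is $1$ on $Q_s$ and supported in $Q_{s+h/4}$, and $\zeta$ is $1$ on $Q_{s+h/2}$ and supported in $Q_{s+3h/4}$. Since $\Delta_1(u^2)\ge2u\Delta_1u+|\nabla_1u|^2$, summation by parts gives
\[
F:=\sum\zeta|\nabla_1u|^2\le Ch^{-2}U+CU^{1/2}E(s+h)^{1/2}\,.
\]
Since $\eta u\Delta_1^2u=0$, we have $(\nabla_1^2u,\nabla_1^2(\eta u))=0$. By the product rule,
\[
E(s)\le CE(s+h)^{1/2}\big(h^{-1}F^{1/2}+h^{-2}U^{1/2}\big)\,.
\]
Young's inequality now yields \eqref{e:cacc}. Iterating it with $h=\frac t8,\frac t{16},\dots$ gives $E(\frac54t)\le Ct^{-4}U$. The bound for $\nabla_1u$ follows like the bound for $F$.
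\end{proof}

If $\Delta^2u=0$ in all of $Q_t(x)$, we can apply the lemma repeatedly to the derivatives of $u$. Together with the Sobolev inequality $|f(x)|\le C\sum_{i\le n}s^i\|\nabla^if\|_{x,s}$ this gives the interior estimate
\begin{equation}\label{e:interior}
|\nabla^ju(x)|\le C_jt^{-j}\|u\|_{x,t}\qquad(t\ge j+1)\,.
\end{equation}
For bounded $t$ the discrete version is trivial and needs no equation.

\begin{lemma}\label{l:shell}
Let $t\ge200$, let $u$ be a discrete solution in $Q_{2t}(x)$, and let $S=Q_{2t}(x)\setminus\overline{Q_t(x)}$. Let $\eta$ be a cut-off at scale $t$ that is $1$ on $Q_{1.4t}(x)$ and supported in $Q_{1.6t}(x)$. Suppose that $\varphi=\zeta\psi\in\Phi_V$, where $\psi$ is a discrete solution in $S$ and $|\nabla_1^j\zeta|\le Kt^{-j}$ in $S$ for $j\le2$. Then
\begin{equation}\label{e:shell}
|(\nabla_1^2(\eta u),\nabla_1^2\varphi)|\le CKt^{-4}\|u\|_{L^2(S)}\|\psi\|_{L^2(S)}\,.
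\end{equation}
In particular
\begin{equation}\label{e:shell2}
\|u\|_{L^2(Q_t(x))}\le C\|u\|_{L^2(S)}\,,
\end{equation}
and if $x\in\Z^n$ and $t$ is an integer, then
\begin{equation}\label{e:shell3}
|u(x)|\le Ct^{n-4}M_V(x,t)\|u\|_{x,2t}\,.
\end{equation}
\end{lemma}
\begin{proof}
Subtract $(\nabla_1^2u,\nabla_1^2(\eta\varphi))=0$ from the left-hand side of \eqref{e:shell}. The summands cancel outside $Q_{1.7t}(x)\setminus Q_{1.3t}(x)$. Cover this set by boundedly many cubes $Q_{t/10}(z)$ centred in it, and apply the product rule and Lemma~\ref{l:cacc} to $u$ and $\psi$. This proves \eqref{e:shell}. For \eqref{e:shell2} take $\varphi=\eta u$ and use \eqref{e:P0}. For \eqref{e:shell3} take $\varphi=G_V(\cdot,x)$ and use \eqref{e:weak}.
\end{proof}

\section{Interpolation and approximation}\label{s:approx}
Let $\mathsf N$ be the tensor product of $n$ cardinal B-splines of order six, and put $Ju=\sum_zu(z)\mathsf N(\cdot-z)\in C^4(\R^n)$. As in \cite[Section 4]{MS}, for $|\beta|\le4$
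\begin{equation}\label{e:spline}
\partial^\beta Ju=\sum_{z\in\Z^n}D^\beta u(z)\,\mathsf N_\beta(\cdot-z)\,.
\end{equation}
Here $\mathsf N_\beta\ge0$ is a shifted B-spline with support in $[0,6]^n$ and integral one, and its integer translates sum to one. Hence for $z\in Q_7(x)\cap\Z^n$
\begin{equation}\label{e:spline2}
|\partial^\beta Ju(x)|\le\max_{Q_7(x)}|D^\beta u|\,,\qquad|\partial^\beta Ju(x)-D^\beta u(z)|\le C\max_{Q_7(x)}|\nabla_1^{|\beta|+1}u|\,.
\end{equation}

In the rest of this section $\Omega$ is bounded and open, $V=\Omega\cap\Z^n$, and for some $\kappa>0$
\begin{equation}\label{e:ext}
Q_t(z)\setminus\Omega\text{ contains a cube }Q_{\kappa t}(z')\text{ for all }z\notin\Omega\text{ and }t>0\,.
\end{equation}
Constants may depend on $\kappa$. A convex $\Omega$ satisfies \eqref{e:ext} with $\kappa=\frac12$, because its complement contains an orthant with vertex $z$. Let $\delta(x)=\dist(x,\R^n\setminus\Omega)$. By \eqref{e:ext}, $\delta\le d\le\delta+C$ on $\Z^n$. Our goal is the following statement.

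\begin{proposition}\label{p:approx}
There is $\alpha=\alpha(n,\kappa)>0$ with the following property. If $r\ge1$ and $u$ is a solution of one kind in $Q_{16r}(x)$, then there is a solution $v$ of the other kind in $Q_r(x)$ such that
\[
\|u-v\|_{x,r}\le Cr^{-\alpha}\|u\|_{x,16r}\,.
\]
\end{proposition}

We first show that solutions are small in the layer $\Sigma_t=\{\dist(\cdot,\partial\Omega)<t\}$. Let $t\ge t_0$, and let $u$ vanish outside $\Omega$ in the cubes under consideration. By \eqref{e:SP} and \eqref{e:ext},
\begin{equation}\label{e:bP}
\|u\|_{z,2t}\le Ct^2\Big(\fint_{Q_{4t}(z)}|\nabla^2u|^q\Big)^{1/q}\qquad\text{if }Q_t(z)\not\subset\Omega\,.
\end{equation}
Hölder's inequality and a covering with bounded overlap then give
\begin{equation}\label{e:layerP}
\|u\|_{L^2(\Sigma_t\cap Q_r(x))}\le Ct^2\|\nabla^2u\|_{L^2(\Sigma_{5t}\cap Q_{r+4t}(x))}\,.
\end{equation}

\begin{lemma}\label{l:layer}
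There is $\sigma>0$ such that every solution $u$ of either kind in $Q_{8r}(x)$ satisfies, for $t_0\le t\le r/4$,
\[
\|u\|_{L^2(\Sigma_t\cap Q_r(x))}\le C(t/r)^{2+\sigma}\|u\|_{L^2(Q_{8r}(x))}\,.
\]
\end{lemma}
\begin{proof}
Let $g=|\nabla^2u|$. We claim that whenever $Q_{8s}(z)\subset Q_{4r}(x)$,
\[
\Big(\fint_{Q_s(z)}g^2\Big)^{1/2}\le C\Big(\fint_{Q_{8s}(z)}g^q\Big)^{1/q}.
\]
If $Q_{2s}(z)\subset\Omega$, apply Lemma~\ref{l:cacc} to $u-\ell$ and use \eqref{e:SP}. Otherwise apply it to $u$ and use \eqref{e:bP}. This leaves the discrete case with $s\le t_0$, where the claim holds because $g$ is constant on unit cells.

By a covering the factor $8$ can be replaced by $2$. Since $q<2$, the Gehring--Giaquinta--Modica lemma \cite[Chapter V, Proposition 1.1]{Gia} provides $p>2$ with
\[
\Big(\fint_{Q_{2r}(x)}g^p\Big)^{1/p}\le C\|g\|_{x,4r}\le Cr^{-2}\|u\|_{x,8r}\,.
\]

Next, any cube $Q_s(z)$ contains a cube of comparable size that misses $\partial\Omega$. Indeed, either $Q_{s/2}(z)\subset\Omega$, or \eqref{e:ext} applies at a point of $Q_{s/2}(z)$. So there is an integer $m$ such that, if any cube is divided into $m^n$ equal closed cubes, one of them misses $\partial\Omega$. After $j$ such divisions at most $(m^n-1)^j$ cubes meet $\partial\Omega$. Choosing $m^{-j}\asymp t/r$ we get $|\Sigma_{5t}\cap Q_{2r}(x)|\le C(t/r)^{\sigma'}r^n$ for some $\sigma'>0$. Now \eqref{e:layerP} and Hölder's inequality prove the lemma with $\sigma=\sigma'(\frac12-\frac1p)$.
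\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
For bounded $r$ take $v=0$. So let $r$ be large, put $t=r^{9/10}$, and normalise $\|u\|_{L^2(Q_{16r}(x))}=1$.

\emph{Step 1: An approximate solution}\\
Let $\chi$ be a cut-off at scale $t$ that vanishes where $\delta\le2t$ and is $1$ where $\delta\ge3t$. If $u$ is discrete, let $w=\chi Ju$. If $u$ is continuous, let $w$ be the restriction of $\chi u$ to $Q_{2r}(x)\cap\Z^n$, extended by zero. Put $m(z)=\|u\|_{z,t}$ for $z\in Q_{r+1}(x)$.

Where $\delta(z)<\frac32t$, both $w$ and $\Delta^2w$ vanish. At all other points \eqref{e:interior} gives $|\nabla^ju|\le Ct^{-j}m(z)$ on $Q_{t/2}(z)$ for $j\le5$. Therefore
\begin{align*}
|w|+t^4|\Delta^2w|&\le Cm&&\text{where }\tfrac32t\le\delta<4t\,,\\
|w-u|+t^4|\Delta^2w|&\le Ct^{-1}m&&\text{where }\delta\ge4t\,.
\end{align*}
In the second line we used that $\Delta^2w$ differs from $\Delta^2u=0$ by at most $C\max|\nabla^5u|$, by \eqref{e:spline2} or by Taylor's formula. Fubini's theorem and Lemma~\ref{l:layer} show that
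\[
\|m\|_{L^2(Q_{r+1}(x))}\le1\,,\qquad\|m\|_{L^2(\Sigma_{4t}\cap Q_{r+1}(x))}\le\|u\|_{L^2(\Sigma_{5t}\cap Q_{2r}(x))}\le C(t/r)^{2+\sigma}\,.
\]
In particular $\|w-u\|_{L^2(Q_r(x))}\le C(t/r)^{2+\sigma}+Ct^{-1}$.

\emph{Step 2: Correction}\\
Let $\varphi$ solve $\Delta^2\varphi=\Delta^2w$ in $\Omega\cap Q_r(x)$, with $\varphi\in H^2_0(\Omega\cap Q_r(x))$ if $u$ is discrete and $\varphi\in\Phi_{V\cap Q_r(x)}$ if $u$ is continuous. By \eqref{e:P0} and \eqref{e:layerP},
\[
\|\varphi\|_{L^2}\le Cr^2\|\nabla^2\varphi\|_{L^2}\,,\qquad\|\varphi\|_{L^2(\Sigma_{4t})}\le Ct^2\|\nabla^2\varphi\|_{L^2}\,.
\]
Testing the equation with $\varphi$ gives
\[
\|\nabla^2\varphi\|^2_{L^2}=(\Delta^2w,\varphi)\le C\big(t^{-2}(t/r)^{2+\sigma}+r^2t^{-5}\big)\|\nabla^2\varphi\|_{L^2}\,.
\]
Hence $\|\varphi\|_{L^2}\le C((t/r)^\sigma+r^4t^{-5})=C(r^{-\sigma/10}+r^{-1/2})$, and $v=w-\varphi$ has the required properties.
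\end{proof}

\section{Decay estimates for continuous biharmonic functions}\label{s:cont}
\subsection{Convex domains}
\begin{lemma}\label{l:convex}
Let $\Omega$ be bounded, open and convex, and let $z\in\partial\Omega$. Every continuous solution $v$ in $Q_r(z)$ satisfies $\|v\|_{z,s}\le C(s/r)^2\|v\|_{z,r}$ for $0<s\le r$, where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
Mayboroda and Maz'ya \cite[Section 4]{MM08} proved the following. If $t<\frac1{10}\diam\Omega$, $v\in H^2_0(\Omega)$ and $\Delta^2v\in C_c^\infty(\Omega\setminus\overline{B_{10t}(z)})$, then for $s<t/2$
\[
s^{-4}\fint_{B_s(z)\setminus B_{s/2}(z)}v^2\le C(n)\,t^{-4}\fint_{B_{5t}(z)\setminus B_{t/2}(z)}v^2\,.
\]
Take $t=r/12$. After multiplying by a cut-off we may assume that our $v$ lies in $H^2_0(\Omega)$ and is biharmonic in $\Omega\cap B_{11t}(z)$. If $t\ge\frac1{10}\diam\Omega$, then $v=0$. Otherwise $\Delta^2v$ is a limit in $H^{-2}(\Omega)$ of right-hand sides as above, so the displayed estimate holds for $v$. It remains to sum over dyadic annuli.
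\end{proof}

\subsection{The exponents}\label{s:exponents}
Let $k\ge2$, let $S_k=S^{k-1}\cap(0,\infty)^k$, and let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian of the sphere. Define
\[
\cB(\lambda)=\Delta_S+\lambda(\lambda+k-2)\,,\qquad\cA(\lambda)=\cB(\lambda-2)\cB(\lambda)\colon H^2_0(S_k)\to H^{-2}(S_k)\,.
\]
In polar coordinates $\xi=\rho\theta$ we have $\Delta^2(\rho^\lambda\phi)=\rho^{\lambda-4}\cA(\lambda)\phi$. With $\mu=\lambda-2+\frac k2$ and $\cL=-\Delta_S+(\frac k2-1)^2$,
\begin{equation}\label{e:pencil}
\cA(\lambda)=\mu^4-2\mu^2(\cL+1)+(\cL-1)^2\,.
\end{equation}
If $\re\lambda$ is bounded and $|\im\lambda|$ is large, then $\re\mu^2<0$ and $\re\mu^4\ge1$. There $\cA(\lambda)$ is uniformly coercive and its inverse is uniformly bounded. By the analytic Fredholm theorem $\cA^{-1}$ is meromorphic, with finitely many poles in each vertical strip. The poles are the eigenvalues, that is, the $\lambda$ for which $\cA(\lambda)$ has a kernel.

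\begin{definition}
We let $\lambda_k$ be the least real part of an eigenvalue with $\re\lambda\ge2-\frac k2$, and $m_k+1$ the largest order of a pole of $\cA^{-1}$ on the line $\re\lambda=\lambda_k$.
\end{definition}

\begin{lemma}\label{l:spectrum}
Such eigenvalues exist, and $\lambda_k>k+1$.
\end{lemma}
Lower bounds of this type are classical; see \cite[Chapter 7]{KMR} and \cite[Section 4.3]{MR}. For the existence we use a trace argument in the spirit of \cite{CHL,Rob}.

\begin{proof}$ $\\
\emph{Step 1: The lower bound}\\
The first Dirichlet eigenvalue of $-\Delta_S$ on $S_k$ is $k(2k-2)$, with eigenfunction $\theta_1\cdots\theta_k$. Let $\cA(\lambda)\phi=0$ with $\|\phi\|=1$ in $L^2(S_k)$ and $\re\mu\ge0$. Then $(\cL\phi,\phi)\ge(\frac32k-1)^2$. We test \eqref{e:pencil} with $\phi$. This excludes $\mu^2\le0$. If $\mu^2$ is not real, it gives $(\re\mu)^2\ge\re\mu^2=(\cL\phi,\phi)+1$, and so $\re\lambda>k+1$.

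It remains to consider $\mu>0$ and real $\phi$. Put $e=\|\nabla_S\phi\|^2$, $P=\lambda(\lambda+k-2)$ and $P'=(\lambda-2)(\lambda+k-4)=P-4\mu$. Then
\[
(P+P')e-PP'=\|\Delta_S\phi\|^2>e^2\,.
\]
The inequality is strict because $\phi$, extended by zero, is not a spherical harmonic. Thus $P'<e<P$. Since $e\ge k(2k-2)$, we get $\lambda>k\ge2$.

The Cartesian components of $w=\lambda\phi\theta+\nabla_S\phi$ lie in $H^1_0(S_k)$. We have $\|w\|^2=\lambda^2+e$ and $\|\nabla_Sw\|^2=(\lambda-1)^2e+\|\nabla_S^2\phi+\lambda\phi\,\mathrm{Id}\|^2$. With Bochner's formula $\|\nabla_S^2\phi\|^2=\|\Delta_S\phi\|^2-(k-2)e$ we find
\begin{align*}
\|\nabla_Sw\|^2-(\lambda-1)(\lambda+k-3)\|w\|^2&=\|\Delta_S\phi\|^2-k\lambda e-\lambda(\lambda-2)P\\
&=2\mu(\lambda-2)(e-P)<0\,.
\end{align*}
Hence $(\lambda-1)(\lambda+k-3)>k(2k-2)$, which means $\lambda>k+1$.

\emph{Step 2: Linearisation}\\
Let $S'=\{\theta\in S^{k-1}\colon\theta_1\cdots\theta_k\ne0\}$. This set has full measure and consists of $2^k$ copies of $S_k$. For large $s$ put
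\[
\cM=s^2+2s(\cL+1)+(\cL-1)^2=(s+\cL_+)(s+\cL_-)\,,\qquad\cL_\pm=(\sqrt{\cL}\pm1)^2\,.
\]
Let $X$ be $H^2(S^{k-1})$ with the norm $\|\cM^{1/2}\phi\|\asymp\|(s+\cL)\phi\|$, and let $\mathsf P$ be the orthogonal projection of $X$ onto $H^2_0(S')$. With $E=2s(s+\cL+1)\cM^{-1}$ and $F=s\cM^{-1/2}$, define compact operators on $X\oplus X$ by
\[
T_0=\begin{pmatrix}E&-F\\F&0\end{pmatrix},\qquad T=\begin{pmatrix}\mathsf P&0\\0&1\end{pmatrix}T_0\,.
\]
Suppose that $(\phi,\psi)$ is an eigenvector of $T$ with eigenvalue $\nu\ne0$. Then $0\ne\phi\in H^2_0(S')$ and $\mathsf P(1-E/\nu+F^2/\nu^2)\phi=0$. By \eqref{e:pencil} this says that $\cA(\lambda)\phi=0$ in $S'$ for $\mu^2=s/\nu-s$, and we can choose $\re\mu\ge0$. By Lidskii's theorem \cite[Chapter 3]{Sim}, the trace of a trace class operator is the sum of its eigenvalues. So it suffices to show that $\tr T^k\ne0$ for some $s$.

\emph{Step 3: The trace}\\
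Let $\|\cdot\|_p$ be the Schatten norm and put $\gamma=\frac{k-1}2$. The number of eigenvalues of $\cL$ below $s$ is $\asymp s^\gamma$. We have $0\le E,F\le Cs(s+\cL)^{-1}$, and the eigenvalues of $T_0$ are those of $s(s+\cL_\pm)^{-1}$. Hence $\|T_0\|_k^k\le Cs^\gamma$ and $\tr T_0^k\ge cs^\gamma$.

Let $\Lambda\ge1$ and let $\Pi$ be the spectral projection of $\cL$ onto $[0,\Lambda s]$. Then
\[
\|T-T_0\|_k^k\le C\|(1-\mathsf P)\Pi\|_2^2+C\Lambda^{\gamma-k}s^\gamma\,.
\]
Let $Y$ run through an $L^2$-orthonormal basis of spherical harmonics of the range of $\Pi$. These are orthogonal in $X$, and $\|Y\|_X\ge s$. For $\chi\in C_c^\infty(S')$,
\[
\|(1-\mathsf P)Y\|_X\le\|(1-\chi)Y\|_X\le C\Lambda s\|(1-\chi)Y\|+C_\chi\sqrt{\Lambda s}\,.
\]
The function $\sum|Y|^2$ is constant on the sphere, so
\[
\|(1-\mathsf P)\Pi\|_2^2\le C_\Lambda s^\gamma\big(\|1-\chi\|^2+C_\chi/s\big)\,.
\]
Choosing first $\Lambda$ and then $\chi$, we see that $\|T-T_0\|_k^k=o(s^\gamma)$ as $s\to\infty$. Therefore $|\tr T^k-\tr T_0^k|\le k\|T-T_0\|_k\|T_0\|_k^{k-1}=o(s^\gamma)$, and $\tr T^k\ne0$ for large $s$.
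\end{proof}

\subsection{Edges and vertices}
\begin{lemma}\label{l:wedge}
Let $1\le k\le n$ and $\Omega=(0,\infty)^k\times\R^{n-k}$.
\begin{itemize}
\item[i)] Every continuous solution $v$ in $Q_r$ satisfies $\|v\|_{0,s}\le C\omega_k(s/r)\|v\|_{0,r}$ for $0<s\le r$.
\item[ii)] There is a complex continuous solution $v_*$ in $\R^n$ with $\|v_*\|_{0,s}\asymp\omega_k(s)$ for $0<s\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $k=1$ use Lemma~\ref{l:convex} and $v_*=(x_1)_+^2$. Let $k\ge2$, and write $x=(\rho\theta,\zeta)$ with $\zeta\in\R^{n-k}$.

For i) assume $r=1$ and $\|v\|_{0,1}=1$. The set $\Omega$ is invariant under dilations and under translations in $\zeta$. Applying Lemma~\ref{l:cacc} to difference quotients, we see that all $(x\cdot\nabla)^j\partial_\zeta^\beta v$ are solutions in $Q_{3/4}$, with $H^2$-norm at most $C_{j,\beta}$. Put $\mathcal H=L^2((-\frac12,\frac12)^{n-k};H^2_0(S_k))$. We use $\rho\partial_\rho=x\cdot\nabla-\zeta\cdot\nabla_\zeta$, and the Poincaré inequality on $S_k$ for these functions and their Cartesian derivatives. This gives
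\[
\int_0^{1/2}\rho^{k-4}\|(\rho\partial_\rho)^j\partial_\zeta^\beta v\|^2_{\mathcal H}\frac{\mathrm{d}\rho}\rho\le C_{j,\beta}\,.
\]
Let $\eta(\rho)$ be a cut-off that is $1$ for $\rho\le\frac14$ and $0$ for $\rho\ge\frac12$. The Mellin transform $\tilde v(\lambda)=\int_0^\infty\rho^{-\lambda-1}\eta v\ud\rho$ is then holomorphic in $\re\lambda<2-\frac k2$, with values in $\mathcal H$. In vertical strips it decays faster than any power of $|\im\lambda|$. The same is true for its $\zeta$-derivatives. The function $f=\rho^4\Delta^2(\eta v)$ vanishes unless $\frac14\le\rho\le\frac12$. So its transform $\tilde f$ is entire with values in the dual of $\mathcal H$, and has the same decay. Transforming the equation gives
\[
\cA(\lambda)\tilde v(\lambda)=\tilde f(\lambda)-2\cB(\lambda-2)\Delta_\zeta\tilde v(\lambda-2)-\Delta_\zeta^2\tilde v(\lambda-4)\,.
\]

In finitely many steps this identity continues $\tilde v$ and its $\zeta$-derivatives holomorphically to $\re\lambda<\lambda_k$. One more step continues them meromorphically to $\re\lambda\le\lambda_k+\varepsilon$ for a small $\varepsilon>0$. The only poles lie on $\re\lambda=\lambda_k$ and have order at most $m_k+1$. The rapid decay persists, and all bounds are independent of $v$. We move the contour in the inversion formula to $\re\lambda=\lambda_k+\varepsilon$ and obtain $\|\partial_\zeta^\beta v\|_{\mathcal H}\le C_\beta\omega_k(\rho)$ for $\rho\le\frac14$. By the Sobolev inequality in $\zeta$, $\|v(\rho\,\cdot,\zeta)\|_{L^2(S_k)}\le C\omega_k(\rho)$ uniformly in $\zeta$. Integration gives i).

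For ii) take a pole $\lambda_*$ of order $m_k+1$ with real part $\lambda_k$, and $g$ outside the kernel of the leading Laurent coefficient. The residue of $\rho^\lambda\cA(\lambda)^{-1}g$ at $\lambda_*$ is biharmonic. It has the form $\rho^{\lambda_*}\sum_{j\le m_k}\phi_j\log^j\rho$ with $\phi_j\in H^2_0(S_k)$ and $\phi_{m_k}\ne0$, so it serves as $v_*$.
\end{proof}

\begin{lemma}\label{l:quadrant}
We have $\lambda_2=3.7395\ldots$ and $m_2=0$. For $n=k=2$ one can choose $v_*$ such that $|v_*(x)|\asymp\min(x_1,x_2)^2\max(x_1,x_2)^{\lambda_2-2}$ in the quadrant.
\end{lemma}
\begin{proof}
Parametrise $S_2$ by $|\vartheta|<\frac\pi4$. Here $\mu=\lambda-1$ and $\cA=(\partial_\vartheta^2+(\mu+1)^2)(\partial_\vartheta^2+(\mu-1)^2)$. Let $\re\mu>1$. The even solutions of this differential equation are spanned by $\cos\mu\vartheta\cos\vartheta$ and $\sin\mu\vartheta\sin\vartheta$, and the odd ones by $\sin\mu\vartheta\cos\vartheta$ and $\cos\mu\vartheta\sin\vartheta$. The Wronskians of the two pairs at $\frac\pi4$ are $\frac12(\sin\frac{\pi\mu}2\pm\mu)$. A double zero would force $\mu^2=1-4/\pi^2$, so the poles of $\cA^{-1}$ are simple. It is classical that the zeros of least real part are $\mu=2.7395\ldots\pm1.1190\ldots i$, and that they belong to the even pair \cite{Mof}, \cite[Section 4.3]{MR}.

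Fix the zero with $\im\mu>0$. The eigenfunction is $\phi=\cos\mu\vartheta\cos\vartheta\,(h(\vartheta)-h(\frac\pi4))$, where
\[
h(\vartheta)=\tan\mu\vartheta\tan\vartheta\,,\qquad h'(\vartheta)=\frac{\mu\sin2\vartheta+\sin2\mu\vartheta}{2\cos^2\mu\vartheta\cos^2\vartheta}\,.
\]
Thus $h'(\frac\pi4)=0$, and $h''(\frac\pi4)\ne0$ because $\cos\frac{\pi\mu}2\ne0$. So $\phi$ vanishes exactly to second order at $\pm\frac\pi4$, and we only have to exclude other zeros.

Write $2\mu=p_1+ip_2$. For $\vartheta>0$ we have $\im h>0$ and $\re h/\im h=\sin p_1\vartheta/\sinh p_2\vartheta$. The derivative of this quotient has the sign of
\[
g(\vartheta)=p_1\cos p_1\vartheta\sinh p_2\vartheta-p_2\sin p_1\vartheta\cosh p_2\vartheta\,.
\]
Now $g(0)=g(\frac\pi4)=0$ and $g'=-(p_1^2+p_2^2)\sin p_1\vartheta\sinh p_2\vartheta$. Since $p_1\frac\pi4<2\pi$, the function $g$ first decreases and then increases, so $g<0$ on $(0,\frac\pi4)$. Hence $h(\vartheta)\ne h(\frac\pi4)$ there, and also at $\vartheta=0$, where $h=0$. We take $v_*=\rho^{\mu+1}\phi$.
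\end{proof}

\section{Decay estimates for discrete biharmonic functions}\label{s:disc}
\subsection{Transfer without loss}
\begin{definition}
A positive function $\Psi(s,r)$, $1\le s\le r$, is \emph{admissible} with constant $A$ if $\Psi(r,r)=1$, if $\Psi(s,r)\le A\Psi(s',r')$ whenever $\frac s{s'},\frac r{r'}\in[\frac12,2]$, and if
\begin{equation}\label{e:adm}
\Psi(s,t)\Psi(t,r)\le A\big(1+\log\tfrac ts\big)^A\Psi(s,r)\qquad(s\le t\le r)\,.
\end{equation}
The solutions of one kind \emph{have decay $\Psi$ at $x$} if there is $K$ such that $\|u\|_{x,s}\le K\Psi(s,r)\|u\|_{x,r}$ for all $1\le s\le r$ and all solutions $u$ of this kind in $Q_r(x)$.
\end{definition}

\begin{theorem}\label{t:transfer}
Let $\Omega$ be bounded and open and satisfy \eqref{e:ext}, let $V=\Omega\cap\Z^n$, and let $\Psi$ be admissible. The discrete solutions have decay $\Psi$ at $x$ if and only if the continuous solutions do. In that case, for every solution $u$ of one kind in $Q_{16r}(x)$ there is a solution $v$ of the other kind in $Q_r(x)$ with
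\begin{equation}\label{e:shadow}
\|u-v\|_{x,s}\le Cs^{-\alpha}\Psi(s,r)\|u\|_{x,16r}\qquad\text{for all }1\le s\le r\,.
\end{equation}
All constants depend only on $n$, $\kappa$, $A$ and the given $K$.
\end{theorem}
\begin{proof}
We omit the index $x$. Suppose that one kind has decay $\Psi$, and let $u$ be a solution of the other kind in $Q_{16r}$, $r\ge1$. For each $r_j=2^{-j}r\ge1$, Proposition~\ref{p:approx} gives a solution $v_j$ of the first kind in $Q_{r_j}$ with $\|u-v_j\|_{r_j}\le Cr_j^{-\alpha}\|u\|_{16r_j}$. Put
\[
m(s)=\sup_{s\le t\le16r}\frac{\|u\|_t}{\Psi(t,16r)}<\infty\,.
\]
Given $1\le s\le r$, let $l$ be the largest index with $r_l\ge s$. The difference $v_j-v_{j-1}$ is a solution of the first kind in $Q_{r_j}$, so the hypothesis applies to it. Hence
\begin{align}
\|u-v_0\|_s&\le\|u-v_l\|_s+\sum_{j=1}^l\|v_j-v_{j-1}\|_s\le C\sum_{j=0}^l\Psi(s,r_j)\,r_j^{-\alpha}\|u\|_{16r_j}\nonumber\\
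&\le Cm(s)\Psi(s,r)\sum_{j=0}^lr_j^{-\alpha}\big(1+\log\tfrac{r_j}s\big)^A\le Cs^{-\alpha}m(s)\Psi(s,r)\,.\label{e:telescope}
\end{align}
Also $\|v_0\|_s\le C\Psi(s,r)\|u\|_{16r}$. Since $m$ is nonincreasing and the radii in $[r,16r]$ are harmless, we conclude that
\[
m(s)\le C\|u\|_{16r}+Cs^{-\alpha}m(s)\,.
\]
Fix $s_0$ with $Cs_0^{-\alpha}\le\frac12$. If $r\ge s_0$, then $m(1)\le Cm(s_0)\le C\|u\|_{16r}$. If $r<s_0$, this bound on $m(1)$ is trivial. So the second kind has decay $\Psi$, and \eqref{e:telescope} becomes \eqref{e:shadow}. We may now exchange the two kinds.
\end{proof}

\subsection{Convex sets and cubes}
For $x\in\Z^n$ and $\gamma\in\{1,2\}$ put
\[
\Psi^{(\gamma)}_x(s,r)=\Big(\frac{d(x)+s}{d(x)+r}\Big)^\gamma.
\]
For $V=V_N$ put
\[
\Psi^\square_x(s,r)=\prod_{k=1}^n\omega_k\Big(\frac{\tau_k}{\tau_{k+1}}\Big)\,,\qquad\text{where now }\tau_k=\frac{d_k(x)+s}{d_k(x)+r}\,,\quad\tau_{n+1}=1\,.
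\]
Thus $W(x,t)=\Psi^\square_x(1,t)$ and $\Psi_x^\square\le C$. The number $\log(\tau_{k+1}/\tau_k)$ lies in $[0,\log\frac rs]$ and is additive when $[s,r]$ is split into two intervals. Therefore
\begin{equation}\label{e:submult}
\Psi^\square_x(s,r)\le\Psi^\square_x(s,t)\Psi^\square_x(t,r)\le\big(1+\log\tfrac ts\big)^{m_1+\dots+m_n}\Psi^\square_x(s,r)\,.
\end{equation}
Each of the three weights changes by at most a bounded factor when $d(x)+s$ and $d(x)+r$ do. So they are admissible, with a constant that depends only on $n$.

\begin{corollary}\label{c:decay}
If $V$ is as in Theorem~\ref{t:convex}, the discrete solutions have decay $\Psi^{(2)}_x$ at every $x\in\Z^n$. If $V=V_N$, they have decay $\Psi^\square_x$. The constants depend only on $n$.
\end{corollary}
\begin{proof}
In the first case $V=\Omega\cap\Z^n$, where $\Omega$ is a small convex open neighbourhood of the convex hull of $V$. In the second case take $\Omega=Q_{N+1}$. By Theorem~\ref{t:transfer} it suffices to consider a continuous solution $v$ in $Q_r(x)$. We may assume that $Q_s(x)$ meets $\Omega$, and within each range of radii below that $r\ge4s$.

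For $r\le\delta(x)$, \eqref{e:interior} gives $\|v\|_{x,s}\le C\|v\|_{x,r}$. For $s\ge\delta(x)$ there is $z\in\partial\Omega$ with $|x-z|_\infty\le s$. Then
\begin{equation}\label{e:recentre}
Q_s(x)\subset Q_{2s}(z)\subset Q_{r/2}(z)\subset Q_r(x)\,,
\end{equation}
and Lemma~\ref{l:convex} gives $\|v\|_{x,s}\le C(s/r)^2\|v\|_{x,r}$. The two ranges together give the first assertion, since $\delta\le d\le\delta+C$.

In the cube let $d_k(x)\le s\le r\le d_{k+1}(x)$, where $d_{n+1}=\infty$. If $r\ge4(N+1)$, then $\Omega\subset Q_r(x)$ and $v=0$. Otherwise move the $k$ coordinates of $x$ of largest modulus to the nearest of the values $\pm(N+1)$. The resulting point $z$ satisfies \eqref{e:recentre}, and in $Q_{r/2}(z)$ the cube coincides with a copy of $(0,\infty)^k\times\R^{n-k}$. So Lemma~\ref{l:wedge} gives $\|v\|_{x,s}\le C\omega_k(s/r)\|v\|_{x,r}$.

For general $s\le r$ let $s_k$ be the point of $[s,r]$ nearest to $d_k(x)$, and let $s_{n+1}=r$. Combining the $n+1$ ranges gives $\|v\|_{x,s}\le C\prod_k\omega_k(s_k/s_{k+1})\|v\|_{x,r}$. This is the second assertion, because $s_k/r\asymp\tau_k$.
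\end{proof}

\subsection{Arbitrary sets in dimension three}
\begin{proposition}\label{p:three}
Let $V\subset\Z^3$ be any finite set. The discrete solutions have decay $\Psi^{(1)}_x$ at every $x\in\Z^3$, with an absolute constant.
\end{proposition}
For the proof we need two lemmas on the form $\cE(g,w)=\int_{\R^3}\nabla^2g:\nabla^2(wg)\ud x$.

\begin{lemma}\label{l:weight}
For each $\varepsilon>0$ there is a smooth $w\ge0$ with $|\nabla^jw|\le C_\varepsilon(1+|x|)^{-1-j}$ for $j\le3$, such that all compactly supported $g\in H^2(\R^3)$ satisfy
\[
\|g\|^2_{L^2(Q_2\setminus Q_1)}\le\cE(g,w)+\varepsilon\|g\|^2_{H^2(B_5)}+C_\varepsilon g(0)^2\,.
\]
\end{lemma}
\begin{proof}
Let $w_0=\frac12-\frac{|x|}6$ for $|x|\le1$ and $w_0=\frac1{2|x|}-\frac1{6|x|^2}$ for $|x|\ge1$. Mayboroda and Maz'ya \cite{MM09} proved that
\begin{equation}\label{e:MM}
\frac12\int_{|x|=1}g^2\le\cE(g,w_0)\qquad\text{for }g\in C_c^\infty(\R^3\setminus\{0\})\,.
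\end{equation}
Indeed, with $t=-\log|x|$, $g=|x|v(t,\theta)$ and $w_0=p(t)/|x|$, the difference of the two sides is
\begin{multline*}
\int_\R\int_{S^2}\Big[p\big(v_{tt}^2+2|\nabla_Sv_t|^2+(\Delta_Sv)^2-2|\nabla_Sv|^2\big)\\
-(p''+p')|\nabla_Sv|^2+(p-3p'-2p'')v_t^2\Big]\ud\theta\ud t\ge0\,.
\end{multline*}

Rescale \eqref{e:MM} to the spheres $|x|=\rho$ and integrate over $1\le\rho\le4$. This gives $\|g\|^2_{L^2(Q_2\setminus Q_1)}\le\cE(g,w_1)$, where $w_1=\int_1^42\rho^3w_0(\cdot/\rho)\ud\rho$. The function $w_1$ is positive, lies in $H^2_{\rm loc}$, and is a combination of $|x|^{-1}$ and $|x|^{-2}$ for $|x|\ge4$.

Since $H^2(\R^3)$ is an algebra, the inequality extends by density to compactly supported $g\in H^2$ with $g(0)=0$. For general $g$ apply it to $g-g(0)\chi$, where $\chi\in C_c^\infty(B_1)$ and $\chi(0)=1$. This changes the right-hand side by at most $C|g(0)|\|g\|_{H^2(B_5)}$. Finally, smooth $w_1$ inside $B_5$ to get $w\ge0$. The further change is at most $C\|w-w_1\|_{H^2}\|g\|^2_{H^2(B_5)}$, and $\|w-w_1\|_{H^2}$ can be made as small as we like.
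\end{proof}

\begin{lemma}\label{l:forms}
Let $s\ge1$ and $h(x)=s+|x|$. Let $w\ge0$ be smooth with $|\nabla^jw|\le Kh^{-1-j}$ for $j\le3$. Then every lattice function $f$ of finite support satisfies
\[
\cE(Jf,w)\le(\nabla_1^2f,\nabla_1^2(wf))+CK\sum_{l=0}^2\sum_{z\in\Z^3}h(z)^{2l-6}|\nabla_1^lf(z)|^2\,.
\]
\end{lemma}
\begin{proof}
Let $F=Jf$, and write $\partial_i\partial_j(wF)=w\partial_i\partial_jF+T_{ij}$ and $D_iD_j(wf)=wD_iD_jf+T'_{ij}$. By \eqref{e:spline} and Jensen's inequality,
\[
\int w|\partial_i\partial_jF|^2\le\sum_z\big(w(z)+CKh(z)^{-2}\big)|D_iD_jf(z)|^2\,.
\]
For $x\in z+[0,6]^3$, both $T_{ij}(x)$ and $T'_{ij}(z)$ differ from $(\partial_iwD_jf+\partial_jwD_if+f\partial_i\partial_jw)(z)$ by at most
\[
e(z)=CK\sum_{l=0}^2h(z)^{l-4}\max_{Q_{13}(z)}|\nabla_1^lf|\,,
\]
by \eqref{e:spline2} and the product rule. So \eqref{e:spline} gives
\[
\Big|\int\partial_i\partial_jF\,T_{ij}-\sum_zD_iD_jf(z)\,T'_{ij}(z)\Big|\le2\sum_z|D_iD_jf(z)|\,e(z)\,.
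\]
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
By \eqref{e:interior} and \eqref{e:recentre} it suffices to treat a point outside $V$, say $x=0$. Let $u$ be a discrete solution in $Q_r$. Put $\phi(s)=\|u\|_{0,s}/s$ and $m=\sup_{s_0\le s\le r}\phi(s)$, where $s_0\ge200$ is an absolute constant to be chosen. It is enough to show that $m\le C\phi(r)$. Fix $s_0\le s\le r/100$.

Let $\eta$ be the cut-off of Lemma~\ref{l:shell} with $t=r/4$, and let $f=\eta u$. By Lemma~\ref{l:cacc},
\begin{equation}\label{e:fbound}
\|\nabla_1^lf\|^2_{L^2(Q_\rho)}\le C\rho^{5-2l}m^2\qquad(\rho\ge s_0,\ l\le2)\,.
\end{equation}
Let $w$ be as in Lemma~\ref{l:weight}, and put $w_s=s^{-1}w(\cdot/s)$ and $g=s^{-1}(Jf)(s\,\cdot)$. By \eqref{e:shell} with $\zeta=w_s\eta$ and $\psi=u$, we have $(\nabla_1^2f,\nabla_1^2(w_sf))\le C_\varepsilon\phi(r)^2$. We apply Lemma~\ref{l:forms} and estimate its last term by \eqref{e:fbound} on dyadic shells. This gives
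\[
\cE(g,w)=\cE(Jf,w_s)\le C_\varepsilon\big(\phi(r)^2+m^2/s\big)\,.
\]

Next, $\|g\|_{H^2(B_5)}\le Cm$ and $\|Jf-u\|_{L^2(Q_{2s})}\le Cs^{3/2}m$ by \eqref{e:spline2} and \eqref{e:fbound}. Since $f(0)=0$, applying \eqref{e:morrey} to $f$ times a cut-off at scale $s$ shows that $|Jf(0)|\le Cs^{1/2}m$. Thus $g(0)^2\le Cm^2/s$. Now \eqref{e:shell2} and Lemma~\ref{l:weight} yield
\begin{align*}
\phi(s)^2&\le Cs^{-5}\|u\|^2_{L^2(Q_{2s}\setminus Q_s)}\le C\|g\|^2_{L^2(Q_2\setminus Q_1)}+Cm^2/s^2\\
&\le C_\varepsilon\phi(r)^2+(C\varepsilon+C_\varepsilon/s_0)m^2\,.
\end{align*}
For $s\ge r/100$ we have trivially $\phi(s)\le C\phi(r)$. We choose $\varepsilon$ small and then $s_0$ large, take the supremum over $s$, and absorb the last term.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}
From now on $r$ and $R$ are as in \eqref{e:rR}. Let $\Psi_x$ be $\Psi^{(2)}_x$, $\Psi^\square_x$ or $\Psi^{(1)}_x$ in the setting of Theorem~\ref{t:convex}, \ref{t:cube} or \ref{t:arbitrary} respectively, and put
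\[
\Theta_a(x,t)=\Psi_x(1,t)\Big(\frac{d(x)+t}{d(x)+1}\Big)^a.
\]

\subsection{\texorpdfstring{Upper bounds for $G_V(x,y)$}{Upper bounds}}
Since $d(x)+r\asymp R\asymp d(y)+r$, all three upper bounds take the form
\begin{equation}\label{e:goal}
|\nabla_x^a\nabla_y^bG_V(x,y)|\le C\Theta_a(x,r)\Theta_b(y,r)I_{a+b}(x,y)\,.
\end{equation}
We will split $G_V$ into pieces to which the following lemma applies.

\begin{lemma}\label{l:kernel}
Let $t\ge\max(a,b)+1$ and let $K$ be a kernel on $\Z^n\times\Z^n$. Suppose that $K(\cdot,y')$ is a discrete solution in $Q_t(x)$ for all $y'\in Q_{2t}(y)$, and that $K(x',\cdot)$ is a discrete solution in $Q_t(y)$ for all $x'\in Q_{2t}(x)$. Suppose also that $K\colon\ell^2(Q_{2t}(y))\to\ell^2(Q_{2t}(x))$ has norm at most $Ct^4$. Then
\[
|\nabla_x^a\nabla_y^bK(x,y)|\le Ct^{4-n-a-b}\Theta_a(x,t)\Theta_b(y,t)\,.
\]
\end{lemma}
\begin{proof}
Let $u$ be a discrete solution in $Q_t(x)$, and let $s=\max(a+1,\min(t,d(x)))$. Then $s\asymp t\frac{d(x)+1}{d(x)+t}$ and $\Psi_x(s,t)\asymp\Psi_x(1,t)$. By \eqref{e:interior} and Corollary~\ref{c:decay} or Proposition~\ref{p:three},
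\begin{equation}\label{e:pointwise}
|\nabla_1^au(x)|\le Cs^{-a}\|u\|_{x,s}\le Ct^{-a}\Theta_a(x,t)\|u\|_{x,t}\,.
\end{equation}
Apply this to $u=Kf$ with $f\in\ell^2(Q_{2t}(y))$. By duality we get $\|\nabla_x^aK(x,\cdot)\|_{y,t}\le Ct^{4-n-a}\Theta_a(x,t)$. Now apply \eqref{e:pointwise} at $y$ to the components of $\nabla_x^aK(x,\cdot)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal}]$ $\\
\emph{Step 1: Decomposition}\\
Let $r_*=8(a+b+1)$ and $r_j=2^{j+2}\max(r,r_*)$, and let $l\ge0$ be the first index with $r_l\ge R$. Put $G^j=G_{V\cap Q_{r_j}(y)}$ for $j\le l$ and $G^{l+1}=G_V$. Then
\[
G_V=G^0+\sum_{j=0}^lK_j\,,\qquad K_j=G^{j+1}-G^j\,.
\]
In each variable $K_j$ is a discrete solution in $Q_{r_j}(y)$, because the singularities cancel. For $j\le l$, \eqref{e:P0} and \eqref{e:weak} show that $G^j$ has norm at most $Cr_j^4$ on $\ell^2(\Z^n)$. Since $r_l>d(y)$, all $\varphi\in\Phi_V$ satisfy $\|\varphi\|_{L^2(Q_{3r_l}(y))}\le Cr_l^2\|\nabla_1^2\varphi\|_{L^2}$. This follows from \eqref{e:bP} for convex sets and from \eqref{e:morrey} for $n=3$. Hence $G_V$ has norm at most $Cr_l^4$ on $\ell^2(Q_{2r_l}(y))$.

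\emph{Step 2: Summation}\\
For $t\ge1$ with $cr\le t\le CR$ we have $\Theta_a(x,t)\Theta_b(y,t)\asymp\Theta$, where $\Theta=\Theta_a(x,r)\Theta_b(y,r)$. So Lemma~\ref{l:kernel} with $t=r_j/2$ gives
\begin{equation}\label{e:Kj}
|\nabla_x^a\nabla_y^bK_j(x,y)|\le C\Theta r_j^{4-n-a-b}\,.
\end{equation}
The term $G^0$ obeys the same bound with $j=0$. If $r\ge r_*$, this is Lemma~\ref{l:kernel} with $t=r/8$. If $r<r_*$, then $|G^0|\le C$ and $\Theta\asymp1$. Summing over $j$ proves \eqref{e:goal}, except when $n=3$ and $a+b=1$.

\emph{Step 3: The case $n=3$, $a+b=1$}\\
By symmetry let $a=1$. We keep \eqref{e:Kj} for the boundedly many $j\le l$ with $r_{j+1}>d(y)$. If there are other $j$, then $\Theta\asymp1$. For such $j$, both $G^j$ and $G^{j+1}$ belong to full cubes centred at $y$, so $h=K_j(\cdot,y)$ is even about $y$. Hence $2D_ih(y)=D_i^2h(y-e_i)$. Lemma~\ref{l:kernel} gives $|\nabla_1^2h(x')|\le C/r_j$ for $|x'-y|_\infty\le r$. Therefore $|\nabla_1h(x)|\le Cr/r_j$, and these terms have a bounded sum.
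\end{proof}

\subsection{Lower bounds near the diagonal}
\begin{proof}[Proof of part ii) of Theorems~\ref{t:convex} and~\ref{t:arbitrary}]
Let $t=d(y)\ge1$. By \eqref{e:weak} and the Cauchy--Schwarz inequality, $G_V(y,y)\ge\varphi(y)^2/\|\nabla_1^2\varphi\|^2_{L^2}$ for all nonzero $\varphi\in\Phi_V$. As in \cite{MS}, a cut-off in $Q_t(y)$ gives $G_V(y,y)\ge ct^{4-n}$. This settles the case of bounded $t$, where we may assume $x=y$. If $n\le3$, then \eqref{e:goal} gives $|G_V(x,y)-G_V(y,y)|\le C|x-y|t^{3-n}$ for $|x-y|_\infty\le t/2$, and the claim follows.

Now let $n\ge4$ and let $r/t$ be small. We use a comparison due to Kurt \cite{Kurt2009}. Let $g$ be the Dirichlet Green's function of $-\Delta_1$ in $Q_t(y)\cap\Z^n$, and put $\Gamma(x',y')=\sum_zg(x',z)g(z,y')$. The operator $\Gamma$ has norm at most $Ct^4$, and $G_V-\Gamma$ is a discrete solution in $Q_{t-1}(y)$ in each variable. Lemma~\ref{l:kernel} with radius $t/4$ gives $|G_V(x,y)-\Gamma(x,y)|\le Ct^{4-n}$.

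The Green's function of $-\Delta_1$ on $\Z^n$ is $\asymp(1+|x'-z|)^{2-n}$ \cite[Section 4.3]{LL}. By the maximum principle the same holds for $g(x',z)$ when $x',z\in Q_{c_1t}(y)$ and $c_1$ is small. Hence
\[
G_V(x,y)\ge c\sum_{r\le|z-y|_\infty<c_1t}|z-y|^{4-2n}-Ct^{4-n}\ge cI_0(x,y)
\]
if $r/t$ is small enough.
\end{proof}

\subsection{Lower bounds near edges and vertices}
\begin{proof}[Proof of Theorem~\ref{t:cube} ii) and iii)]
If $d(x)\le t$, then \eqref{e:cube} gives $M_V(x,t)\le Ct^{4-n}W(x,t)$. This is the upper bound in iii). In ii), \eqref{e:submult} shows that $W(x,t)\le C\Psi^\square_x(s,t)\le C\omega_k(s/t)$ for $|x-z|_\infty\le s$. It remains to prove the lower bounds. Let $\Omega=Q_{N+1}$.

\emph{Step 1: Proof of ii)}\\
In $Q_{48t}(z)$ the cube $\Omega$ coincides with a copy of $(0,\infty)^k\times\R^{n-k}$. Rescaling $v_*$ from Lemma~\ref{l:wedge} gives a continuous solution $v$ there with $\|v\|_{z,48t}=1$ and $\|v\|_{z,s}\asymp\omega_k(s/t)$. By \eqref{e:shadow} there is a discrete solution $u$ in $Q_{3t}(z)$ with
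\[
\|u\|_{z,3t}\le C\,,\qquad\|u-v\|_{z,s}\le Cs^{-\alpha}\omega_k(s/t)\,.
\]
If $s$ exceeds a large constant, then $\|u\|_{z,s}\ge c\,\omega_k(s/t)$. So $|u(x)|\ge c\,\omega_k(s/t)$ at some lattice point with $|x-z|_\infty\le s$. Since $Q_{2t}(x)\subset Q_{3t}(z)$, the claim follows from \eqref{e:shell3}.

\emph{Step 2: Proof of iii)}\\
Let $v$ be the function $v_*$ of Lemma~\ref{l:quadrant}, placed at a corner nearest to $x$ and normalised by $\|v\|_{x,32t}=1$. It is a continuous solution in $Q_{32t}(x)$. By that lemma, $|v(x)|\ge cW(x,t)$ and $\|v\|_{x,d(x)}\le C|v(x)|$. By \eqref{e:shadow} there is a discrete solution $u$ in $Q_{2t}(x)$ with $\|u\|_{x,2t}\le C$ and
\[
\|u-v\|_{x,s}\le Cs^{-\alpha}W(x,t)\le Cs^{-\alpha}|v(x)|\qquad(1\le s\le d(x))\,.
\]
In particular $\|u\|_{x,d(x)}\le C|v(x)|$. Take $s=d(x)^{1/2}$. By \eqref{e:interior}, the oscillations of $u$ and $v$ on $Q_s(x)$ are at most $Cs^{-1}|v(x)|$. Hence $|u(x)-v(x)|\le C(s^{-\alpha}+s^{-1})|v(x)|$. If $d(x)$ exceeds a large constant, then $|u(x)|\ge cW(x,t)$, and \eqref{e:shell3} completes the proof.
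\end{proof}

\begin{remark}\label{r:puncture}
Let $n=3$ and $V=V_N\setminus\{0\}$. Then $u(x)=x_1$ is a discrete solution in $Q_N$. For integers $1\le s\le t\le N/3$ with $t\ge200$, \eqref{e:shell3} gives $M_V(se_1,t)\ge cs$. This matches the bound for $G_V$ in Theorem~\ref{t:arbitrary}. In particular \eqref{e:convex} fails for general sets.
\end{remark}

\begin{remark}
Convexity entered the proof of Theorem~\ref{t:convex} only through \eqref{e:ext} and Lemma~\ref{l:convex}. For a bounded smooth domain $\Omega_0$ both remain true, the second by Schauder estimates. So the theorem also holds for $V=N\Omega_0\cap\Z^n$, with constants that depend on $\Omega_0$ but not on $N$.
\end{remark}

\end{document}
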